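# Short proofs of localization and comparison for the Grothendieck spectrum of varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell and Zakharevich proved dévissage and localization theorems for ACGW-categories, and used them to show that their two definitions of the Grothendieck spectrum of varieties agree. We reprove all three results. The long second half of the localization proof is replaced by one lemma on finite diagrams, and the theorem's three technical hypotheses are removed. The comparison theorem follows from dévissage and Quillen's Theorem A, with no localization, additivity or induction on dimension.

## 1. Introduction

We prove the three main theorems of [CZ].

**Theorem 1 (Localization).** *Let $\mathcal C$ be an ACGW-category and $\mathcal A$ a full ACGW-subcategory closed under subobjects, quotients and extensions. Then $\mathcal C\backslash\mathcal A$ is a CGW-category, and*
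$$K(\mathcal A)\to K(\mathcal C)\to K(\mathcal C\backslash\mathcal A)$$
*is a homotopy fibre sequence.*

This is [CZ, Theorem 8.6] without its additional hypotheses (W), (E) and (CGW).

**Theorem 2 (Dévissage; [CZ, Theorem 6.2]).** *Let $\mathcal A$ be a full pre-ACGW-subcategory of a pre-ACGW-category $\mathcal C$. Suppose that $\mathcal A$ is closed under subobjects and quotients, and that its inclusion creates restricted pushouts of e-morphisms. If every object of $\mathcal C$ has a finite filtration with successive quotients in $\mathcal A$, then $K(\mathcal A)\to K(\mathcal C)$ is an equivalence.*

**Theorem 3 (Comparison; [CZ, Theorem 9.1]).** *Let $\mathcal V$ be the category of varieties over a field, or of those of dimension at most $d$. Then Campbell's spectrum $K^C(\mathcal V)$ and Zakharevich's spectrum $K^Z(\mathcal V)$ are weakly equivalent, compatibly with the inclusions as $d$ varies.*

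### Previous proofs

The localization proof in [CZ] adapts Quillen's proof for abelian categories [Q, §5]. It uses Theorem B twice and several auxiliary categories, and it splits into two cases according to (W). An appendix checks the axioms for $\mathcal C\backslash\mathcal A$, except for one that is left as a hypothesis.

Coley and Weibel [CW] identify $\mathcal C\backslash\mathcal A$ with a Gabriel quotient for "adherent" categories and remark that (E) is unnecessary. They then invoke the theorem of [CZ]. Sarazola and Shapiro [SS] obtain a general localization sequence by developing additivity and fibration theorems for double categories. Its third term is defined by an $S_\bullet$-construction with weak equivalences.

The comparison proof in [CZ] is an induction on dimension. It uses dévissage, localization, Campbell's additivity theorem [Ca], and the dévissage and cofibre theorems for assemblers [Z]. Kuijper [Ku] gives a general alternative argument for the step relating assemblers to an $S_\bullet$-construction. The step that [CZ] calls the most difficult is the other one: making piecewise isomorphisms into weak equivalences does not change $K$-theory.

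### What is new

* **Localization.** We keep Quillen's first two lemmas, reproved as Lemmas 2 and 3. The rest of his argument, and of its adaptation in [CZ, §10], is replaced by Lemma 4. A sphere in a classifying space involves only finitely many objects, so we can clear all their denominators at once. This eliminates the categories $\mathscr H_N$, $\mathcal J_N$ and $\mathcal I_V$ of [CZ], the second use of Theorem B, the colimit of categories, and the case distinction.
* **Comparison.** We observe that the difficult step is an instance of dévissage, applied to *chains* of piecewise isomorphisms.
* **Setting.** We work in ordinary categories. Lemma 1 and the translation in §6 replace the appendix of [CZ].

For dévissage we use Quillen's short argument and claim no novelty. Only definitions, and no results, are taken from [CZ].

### Standard tools

All categories are essentially small. We use the following facts.

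1. [Q, §1] Natural transformations give homotopies, so adjoint functors are homotopy equivalences. Filtered and cofiltered categories are contractible.
2. [Q, §1] Let $f:\mathcal X\to\mathcal Y$ be a functor. *Theorem A:* if every $f/Y$ is contractible, then $f$ is a homotopy equivalence. *Theorem B:* if every $Y'\to Y$ induces a homotopy equivalence $Y\backslash f\to Y'\backslash f$, then $Y\backslash f$ is the homotopy fibre of $f$ over $Y$.
3. [Ka] Every map $S^n\to B\mathcal X$ is homotopic to one given by a functor $I\to\mathcal X$, where $I$ is a finite poset with $BI\cong S^n$. This is simplicial approximation: an iterated barycentric subdivision of $\partial\Delta^{n+1}$ is the nerve of a finite poset.
4. A levelwise equivalence of simplicial categories is an equivalence on realizations. Edgewise subdivision preserves realizations [Se, Appendix 1].
5. [W, Lemma 1.6.5] Let $\mathcal X^{(m)}$ be the groupoid of functors $[m]\to\mathcal X$ and natural isomorphisms. Then $B\mathcal X\simeq|[m]\mapsto B\mathcal X^{(m)}|$, naturally in $\mathcal X$.

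## 2. Puppe-exact categories

A category $\mathcal P$ is *Puppe-exact* if it has a zero object, kernels and cokernels, and every morphism is a cokernel followed by a kernel. The notion is self-dual, and no additivity is assumed.

The elementary calculus of subobjects is the same as in an abelian category [Mi, Chapter I]. Subobjects form a lattice and have images and preimages. The subobjects of $y/x$ correspond to the interval $[x,y]$, and $y/(x\wedge y)\cong(x\vee y)/x$. An *exact* functor, meaning one that preserves kernels and cokernels, preserves these constructions.

Quillen's category $Q\mathcal P$ has the objects of $\mathcal P$. A morphism $M'\to M$ has three equivalent descriptions:

* an interval $[x,y]$ of subobjects of $M$, with an isomorphism $y/x\cong M'$;
* a subobject $y\le M$, with an epimorphism $\pi:y\twoheadrightarrow M'$;
* a subobject $x\le M$, with a monomorphism $M'\rightarrowtail M/x$.

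Composition is $(y,\pi)\circ(y',\pi')=(\pi^{-1}y',\pi'\pi)$. Thus $Q(\mathcal P^{\rm op})\cong Q\mathcal P$, and
$$Q\mathcal P/M\ \text{ is equivalent to the poset of intervals of }M,\text{ ordered by inclusion.}\tag{1}$$

Following [CZ], the *restricted pushout* $B\star_AC$ of monomorphisms $B\leftarrowtail A\rightarrowtail C$ is the initial cartesian square extending them in the category of monomorphisms. If $D=B\star_AC$, initiality gives a section of $B\vee C\rightarrowtail D$. Hence $D=B\vee C$ and $D/C\cong B/A$.

## 3. Localization

Let $\mathcal A\subset\mathcal P$ be a *Serre subcategory*: nonempty, full, and closed under subobjects, quotients and extensions. Let $s:\mathcal P\to\mathcal D$ be the localization at the morphisms whose kernel and cokernel lie in $\mathcal A$.

Call $x\le M$ *small* if $x\in\mathcal A$, and *dense* if $M/x\in\mathcal A$. Small subobjects are closed under images and finite joins. Dense subobjects are closed under preimages and finite meets. Gabriel's description of the quotient [Ga] carries over.

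**Lemma 1.** (a) *We have $\mathcal D(sM,sN)=\operatorname{colim}\mathcal P(b,N/a)$, a directed colimit over dense $b\le M$ and small $a\le N$.*

(b) *$\mathcal D$ is Puppe-exact and $s$ is exact. We have $sM=0$ if and only if $M\in\mathcal A$. Every subobject of $sM$ has the form $sx$.*

*Proof.* (a) We apply the calculus of fractions [GZ, I.2] twice.

First invert the epimorphisms with small kernel. They are closed under composition, and the cancellation condition holds because they are epic. The Ore condition holds because $f:M\to N$ induces $M/a\to N/f(a)$. The new morphism sets are therefore $\operatorname{colim}_a\mathcal P(M,N/a)$. A monomorphism $b\rightarrowtail N$ stays monic, since each $b/(a\wedge b)\to N/a$ is monic.

Now invert the dense monomorphisms, using the dual calculus. For the Ore condition, take $f:M\to N/a$ and a dense $b\le N$. Then $f$ restricts to a map from the dense subobject $f^{-1}((a\vee b)/a)$ to $b/(a\wedge b)$. This proves (a).

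(b) By (a), $s$ preserves the zero object and monomorphisms, and $1_{sM}=0$ exactly when $M\in\mathcal A$.

Let $x\le N$, and suppose that $f:b\to N/a$ represents a morphism that vanishes in $s(N/x)$. After shrinking $b$, the map $f$ lands in $x'/a$ for some $x'\ge a\vee x$ with $x'/x\in\mathcal A$. Since $s$ inverts $x\to x'/a$, the morphism factors through $sx$. So $s$ preserves kernels, and dually cokernels.

Every arrow of $\mathcal D$ is isomorphic to some $sf$, so $\mathcal D$ is Puppe-exact. Finally, if $f:b\to N/a$ has image $x/a$, then the morphism it represents has image $sx$. ∎

**Theorem 1′.** *If $\mathcal P$ and $\mathcal P^{\rm op}$ have restricted pushouts, then $BQ\mathcal A\to BQ\mathcal P\to BQ\mathcal D$ is a homotopy fibre sequence.*

The proof uses two categories, both from [Q].

* For $V\in\mathcal D$, the category $\mathcal F_V$ has objects $(M,v)$ with $v:sM\cong V$. A morphism $(M',v')\to(M,v)$ is a $Q$-morphism $(y,\pi)$ with $v|_{sy}=v'\circ s\pi$. This is the full subcategory of $V\backslash Qs$ on the isomorphisms, and $\mathcal F_0=Q\mathcal A$.
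* For $L\in\mathcal P$, the category $\mathcal G_L$ has objects $h:M\twoheadrightarrow L$ with small kernel. A morphism $(M',h')\to(M,h)$ is a $Q$-morphism $(y,\pi)$ with $h|_y=h'\pi$.

Taking kernels gives a functor $\kappa:\mathcal G_L\to Q\mathcal A$, which restricts $\pi$ to $y\wedge\ker h=\pi^{-1}(\ker h')$. An isomorphism $\ell:sL\cong V$ gives a functor $j_\ell:\mathcal G_L\to\mathcal F_V$, $(M,h)\mapsto(M,\ell\circ sh)$.

**Lemma 2.** *The inclusion $\mathcal F_V\to V\backslash Qs$ is a homotopy equivalence.*

*Proof.* Let $u:V\to sM$ have interval $[V_0,V_1]$. By (1), the comma category over $(M,u)$ is equivalent to the poset of intervals $[x,y]$ of $M$ with $sx=V_0$ and $sy=V_1$. This poset is nonempty: lift $V_0,V_1$ to $x,y$ and take $[x,x\vee y]$. Any two elements have the upper bound $[x\wedge x',y\vee y']$. Apply Theorem A. ∎

**Lemma 3.** *The functor $\kappa:\mathcal G_L\to Q\mathcal A$ is a homotopy equivalence.*

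*Proof.* By Theorem A it suffices to show that $\kappa/T$ is contractible for $T\in\mathcal A$. An object of $\kappa/T$ consists of $h:M\twoheadrightarrow L$, a subobject $t\le T$, and a monomorphism $\iota:\ker h\rightarrowtail T/t$. Let $\mathcal R$ be the full subcategory where $\iota$ is invertible, and there identify $\ker h$ with $T/t$.

A morphism from any object $(M',t',\iota')$ to an object $(M,t)$ of $\mathcal R$ requires $t\le t'$. It is then a monomorphism
$$\mu:M'\rightarrowtail M/(t'/t)\quad\text{over }L,\text{ inducing }\iota'\text{ on kernels.}$$
In particular, $(L,\,t=T)$ is initial in $\mathcal R$.

Put $\widehat M=M'\star_{\ker h'}(T/t')$. Its quotient by $T/t'$ is $M'/\ker h'=L$, so $(\widehat M,t')\in\mathcal R$. Any $\mu$ as above satisfies $\mu^{-1}(T/t')=\ker h'$. It therefore extends uniquely to a monomorphism on $\widehat M$ that is the identity on $T/t'$. The extension lies over $L$, because the two maps $\widehat M\to L$ kill $T/t'$ and agree on $M'$.

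Thus the inclusion $\mathcal R\subset\kappa/T$ has a left adjoint, and $\kappa/T$ is contractible. ∎

The next lemma is the new step.

**Lemma 4 (Clearing denominators).** *Let $I$ be a finite nonempty poset and $F:I\to\mathcal F_V$ a functor. There exist an object $L$, an isomorphism $\ell:sL\cong V$, a functor $G:I\to\mathcal G_L$, and a natural transformation $j_\ell G\to F$.*

*Proof.* Write $V=sN$ and $F(p)=(M_p,v_p)$. For $p\le q$, the structure map is an epimorphism $\pi_{pq}:y_{pq}\twoheadrightarrow M_p$ with $y_{pq}\le M_q$ and with small kernel $x_{pq}$.

*Step 1: pass to an ordinary diagram.* Put $x_q=\bigvee_{p\le q}x_{pq}$, which is small, and $\bar M_q=M_q/x_q$. Functoriality of $F$ gives
$$\pi_{pq}^{-1}(x_p)=\bigvee_{o\le p}x_{oq}\le x_q .$$
So $y_{pq}\to\bar M_q$ factors uniquely through $y_{pq}\twoheadrightarrow\bar M_p$, giving $f_{pq}:\bar M_p\to\bar M_q$. By uniqueness, these maps form a functor $I\to\mathcal P$. The induced isomorphisms $\bar v_p:s\bar M_p\cong sN$ satisfy $\bar v_q\circ sf_{pq}=\bar v_p$.

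*Step 2: lift this cocone to $\mathcal P$.* By Lemma 1(a), represent each $\bar v_p$ by a map $h_p$ from a dense subobject of $\bar M_p$ to $N/a$, using one small $a$ for all $p$. For $q\ge p$, the maps $h_qf_{pq}$ and $h_p$ represent the same morphism. As $I$ is finite, we can enlarge $a$ and choose dense $b_p\le\bar M_p$ on which all these maps are defined and equal. Put
$$c_p=\bigwedge_{q\ge p}f_{pq}^{-1}(b_q).$$
Then $c_p$ is dense, $f_{pq}(c_p)\le c_q$, and the maps $h_p:c_p\to N/a$ form a cocone. Each $sh_p$ is invertible, so $h_p$ has small kernel and dense image.

*Step 3: make the images equal.* Put $L=\bigwedge_p h_p(c_p)$. It is dense in $N/a$, which gives $\ell:sL\cong sN$. Let $G_p\le M_p$ be the preimage of $h_p^{-1}(L)\le c_p$. The map $G_p\to L$ is an epimorphism with small kernel.

By Step 2, $\pi_{pq}^{-1}(G_p)\le G_q$, and the restriction $\pi_{pq}^{-1}(G_p)\twoheadrightarrow G_p$ commutes with the maps to $L$. These restrictions define $G:I\to\mathcal G_L$.

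The inclusions $G_p\le M_p$ are morphisms of $\mathcal F_V$, since $h_p$ represents $\bar v_p$. They are natural, since both composites $G_p\to M_q$ are given by $\pi_{pq}^{-1}(G_p)\twoheadrightarrow G_p$. ∎

*Proof of Theorem 1′.* Let $\tau:\mathcal F_V\subset V\backslash Qs\to0\backslash Qs$ be induced by $0\rightarrowtail V$. For any $\ell:sL\cong V$, the inclusions $\ker h\le M$ form a natural transformation from
$$\mathcal G_L\xrightarrow{\ \kappa\ }Q\mathcal A\subset0\backslash Qs$$
to $\tau j_\ell$. By Lemmas 2 and 3, $\tau j_\ell$ is a homotopy equivalence. In particular, $\tau$ is surjective on homotopy groups.

Suppose that $\alpha:S^n\to B\mathcal F_V$, with $n\ge0$, has $\tau\alpha$ null-homotopic. By tool 3 and Lemma 4, $\alpha\simeq j_\ell\beta$ for some $\ell$ and $\beta$. Since $\tau j_\ell$ is an equivalence, $\beta$ is null-homotopic, and hence so is $\alpha$. Thus $\mathcal F_V$ is connected and $\tau$ is a homotopy equivalence.

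By Lemma 2, $0\rightarrowtail V$ induces an equivalence $V\backslash Qs\to0\backslash Qs$. By two-out-of-three, every $Q$-morphism given by a monomorphism induces an equivalence. By duality, so does every one given by an epimorphism. These generate $Q\mathcal D$, so Theorem B applies. The homotopy fibre is $0\backslash Qs\simeq Q\mathcal A$. ∎

## 4. Dévissage

**Theorem 2′.** *Let $\mathcal A\subset\mathcal P$ be a nonempty full subcategory closed under subobjects and quotients, such that*
$$M/x\in\mathcal A\ \text{ and }\ M/x'\in\mathcal A\quad\Longrightarrow\quad M/(x\wedge x')\in\mathcal A.\tag{2}$$
*If every $M\in\mathcal P$ has a filtration $0=m_0\le\dots\le m_n=M$ with all $m_i/m_{i-1}\in\mathcal A$, then $Q\mathcal A\to Q\mathcal P$ is a homotopy equivalence.*

*Proof* (Quillen). By Theorem A and (1), it suffices to contract the poset $J$ of intervals $[x,y]$ of $M$ with $y/x\in\mathcal A$. Define monotone maps
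$$r_i[x,y]=[x\wedge m_i,\ y\wedge m_i],\qquad t_i[x,y]=[x\wedge m_{i-1},\ y\wedge m_i].$$
The quotients of $y\wedge m_i$ by $x\wedge m_i$ and by $y\wedge m_{i-1}$ embed in $y/x$ and $m_i/m_{i-1}$ respectively. So $r_i$ maps $J$ to itself, and by (2) so does $t_i$. We have $r_{i-1}\subseteq t_i\supseteq r_i$, while $r_n$ is the identity and $r_0$ is constant. ∎

## 5. Comparison

This section is independent of §3. As in [CZ], varieties are reduced, separated and of finite type. Locally closed subsets, including intersections and preimages, carry the reduced structure.

### The two spectra

For $\mathbf n=(n_1,\dots,n_r)$, put $\Lambda_{\mathbf n}=\prod_j\{1,\dots,n_j\}$. This is the set of non-base points of $S^1_{n_1}\wedge\dots\wedge S^1_{n_r}$, where $S^1$ is the simplicial circle.

A *flagged variety* is an $X\in\mathcal V$ with a labelling $\lambda:X\to\Lambda_{\mathbf n}$ such that every set $\{\lambda_j\le i\}$ is closed. Equivalently, $X$ has $r$ closed filtrations. Let $iF_{\mathbf n}$ be the groupoid of flagged varieties. The $r$-th space of $K^C(\mathcal V)$ is $|iF_{\bullet\cdots\bullet}|$. (The iterated $\widetilde S_\bullet$-construction of [Ca] also records the differences of the closed subsets. These are determined up to unique isomorphism.)

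Let $W_{\mathbf n}$ be the category of finite families $\{A_\alpha\}$ of nonempty varieties in $\mathcal V$, each labelled by an element of $\Lambda_{\mathbf n}$. A morphism $\{A_\alpha\}\to\{B_\beta\}$ is a label-preserving map of index sets, together with locally closed immersions that partition each $B_\beta$ into the $A_\alpha$ above it. The $r$-th space of $K^Z(\mathcal V)$ is $|W_{\bullet\cdots\bullet}|$ [Z].

In both cases, simplicial operators act on labels and discard whatever is sent to the base point. The structure maps of the spectra come from $\Lambda_{(1,\mathbf n)}=\Lambda_{\mathbf n}$.

A *piecewise isomorphism* is a bijective morphism that induces isomorphisms on all residue fields. Let $wF_{\mathbf n}$ be the category of flagged varieties and label-preserving piecewise isomorphisms. Inclusion and disjoint union give maps of spectra
$$|iF_{\bullet\cdots\bullet}|\longrightarrow|wF_{\bullet\cdots\bullet}|\longleftarrow|W_{\bullet\cdots\bullet}|,\tag{3}$$
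natural in $\mathcal V$. Theorem 3 follows once we show that both maps are equivalences for every $r\ge1$.

**Lemma 5.** *Given finitely many piecewise isomorphisms $Y_l\to X$, there is a finite closed filtration of $X$ with connected strata, over each of which every $Y_l\to X$ is an isomorphism.*

*Proof.* Let $\eta$ be the generic point of a component of $X$, so that $\mathcal O_{X,\eta}$ is a field. The scheme $Y_l\times_X\operatorname{Spec}\mathcal O_{X,\eta}$ is reduced and has one point, with the same residue field. It is therefore $\operatorname{Spec}\mathcal O_{X,\eta}$. Since the maps are of finite presentation, they are all isomorphisms over some irreducible open neighbourhood of $\eta$. Apply Noetherian induction to its complement. ∎

In particular, every finite locally closed partition is refined by a stratification. So these partitions are exactly the finite disjoint covering families of [Z].

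### The right-hand map of (3)

We apply Theorem A to $W_{\mathbf n}\to wF_{\mathbf n}$. An object of the comma category over $(X,\lambda)$ is a family with a label-preserving piecewise isomorphism $\coprod A_\alpha\to X$.

This category is nonempty: take the nonempty fibres of $\lambda$. It is a preorder, because a morphism of reduced schemes is determined by its effect on points and residue fields. Given two objects, apply Lemma 5 to both. Each stratum, being connected, lifts into a single member of each family, so the family of strata maps to both objects. The comma category is thus cofiltered, and hence contractible.

### The left-hand map of (3)

By tool 4 we may fix $n_2,\dots,n_r$. From now on all varieties carry these $r-1$ flags, all maps preserve the corresponding labels, and we omit them from the notation.

For $m\ge0$, define a category $\mathcal P_m$. Its objects are chains of piecewise isomorphisms
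$$\mathbf X=(X_0\to X_1\to\dots\to X_m).$$
For a locally closed $Z\subset X_m$, let $\mathbf X|_Z$ be the chain of preimages of $Z$. A morphism $\mathbf X\to\mathbf Y$ consists of an open $U\subset X_m$, a closed $Z\subset Y_m$, and an isomorphism $\mathbf X|_U\cong\mathbf Y|_Z$. Morphisms compose as partial isomorphisms.

Such a morphism has kernel $\mathbf X|_{X_m\setminus U}$ and cokernel $\mathbf Y|_{Y_m\setminus Z}$, and it factors through $\mathbf X|_U$. So $\mathcal P_m$ is Puppe-exact, and the subobjects of $\mathbf X$ are the closed subsets of $X_m$.

Let $\mathcal A_m\subset\mathcal P_m$ consist of the chains of isomorphisms. It is closed under subobjects and quotients. Condition (2) says that a map which is an isomorphism over two open sets is an isomorphism over their union. Lemma 5 supplies the filtrations. Theorem 2′ therefore gives
$$BQ\mathcal A_m\xrightarrow{\ \simeq\ }BQ\mathcal P_m.\tag{4}$$

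Let $iS_n\mathcal P_m$ be the groupoid of objects of $\mathcal P_m$ with a flag $0=x_0\le\dots\le x_n=\mathbf X$. As in [W, §1.9], send a flag of length $2n+1$ to the chain of $Q$-morphisms
$$x_{n+1}/x_n\to x_{n+2}/x_{n-1}\to\dots\to x_{2n+1}/x_0 .$$
By (1), this is a levelwise equivalence from the edgewise subdivision of $iS_\bullet\mathcal P_m$ to $(Q\mathcal P_m)^{(\bullet)}$. The same holds compatibly for $\mathcal A_m$. By tools 4 and 5, (4) says that
$$|iS_\bullet\mathcal A_m|\xrightarrow{\ \simeq\ }|iS_\bullet\mathcal P_m|.\tag{5}$$

In a chain of label-preserving maps, the flag on the last variety determines the others. Hence
$$iS_n\mathcal A_m=(iF_n)^{(m)},\qquad iS_n\mathcal P_m=(wF_n)^{(m)}.$$
Realizing (5) in the variable $m$ and applying tool 5 shows that $|iF_\bullet|\to|wF_\bullet|$ is an equivalence. This proves Theorem 3. ∎

## 6. Translation from double categories

It remains to deduce Theorems 1 and 2 from Theorems 1′ and 2′.

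### The associated Puppe-exact category

A pre-ACGW-category $\mathcal C$ [CZ, §§2, 5] has two categories of arrows, the m-morphisms and the e-morphisms. They have the same objects and a common initial object $0$. Both have pullbacks, and all their arrows are monic. Write an e-morphism from $X$ to $A$ backwards, as $A\twoheadrightarrow X$. There are two classes of squares
$$\begin{array}{ccc}A&\rightarrowtail&B\\ \downarrow&&\downarrow\\ X&\rightarrowtail&Y\end{array}\tag{6}$$
whose vertical arrows are of type $\twoheadrightarrow$: the *pseudo-commutative* squares and, among them, the *distinguished* ones. Both classes are closed under pasting. As in [CZ], m-isomorphisms and e-isomorphisms are identified, compatibly with the squares.

Axioms (K) and (U) give the following, together with the symmetric statements.

* An operation $k$ assigns to each $B\twoheadrightarrow Y$ a subobject $kY\rightarrowtail B$. It has an inverse $c$, and $kY=B$ exactly when $Y=0$.
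* The operation $k$ is an equivalence between pseudo-commutative squares (6) and pullback squares $kX=A\times_BkY$. The square (6) is distinguished exactly when $kX\to kY$ is invertible.

Consequently each $A\rightarrowtail B\twoheadrightarrow Y$ completes to a pseudo-commutative square, uniquely up to unique isomorphism.

Define a category $\mathcal P$ whose morphisms $A\to B$ are isomorphism classes of diagrams $A\twoheadrightarrow X\rightarrowtail B$. Compose them using these completions. Composition is associative by pasting and uniqueness. The object $0$ is a zero object, and m-morphisms remain monic.

The composite $A\to Y$ in (6) is zero exactly when $kX=A$, that is, when $A\le kY$. So $kY$ is the kernel of $B\twoheadrightarrow Y$ in $\mathcal P$. Symmetrically, $c$ gives cokernels.

Thus $\mathcal P$ is Puppe-exact. Its monomorphisms are the m-morphisms, and its epimorphisms are the reversed e-morphisms. The distinguished squares are the commutative squares (6) in which $A$ is the preimage of $X$, that is, the cartesian ones. Hence $Q\mathcal C=Q\mathcal P$, and $K(\mathcal C)=\Omega BQ\mathcal P$.

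### Proof of Theorem 2

Axiom (S) says that $M/(x\wedge x')$ is the restricted pushout, in the category of e-morphisms, of $M/x$ and $M/x'$ over a common quotient. If $M/x$ and $M/x'$ lie in $\mathcal A$, so does that common quotient. Creation of restricted pushouts then gives (2), and Theorem 2′ applies. ∎

### Proof of Theorem 1

Axiom (PP) supplies restricted pushouts in $\mathcal P$ and $\mathcal P^{\rm op}$, and $\mathcal A$ is a Serre subcategory. By Theorem 1′, we need only identify $\mathcal C\backslash\mathcal A$ with the double category of monomorphisms, epimorphisms and cartesian squares (6) in $\mathcal D$.

By [CZ, Definition 8.1], an m-morphism $A\to B$ of $\mathcal C\backslash\mathcal A$ is represented by a zigzag
$$A\twoheadrightarrow A/a\leftarrowtail X\twoheadleftarrow y\rightarrowtail B$$
whose first three arrows are inverted by $s$. Equivalently, it is a subobject $y\le B$ with a map $g:y\to A/a$, where $a$ is small and $sg$ is invertible. The equivalence relation in that definition identifies $(y,g)$ with $(y',g')$ when, after enlarging the small subobjects of $A$, the two maps agree on a subobject dense in both $y$ and $y'$.

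By Lemma 1, an equivalence class is precisely a subobject of $sB$ together with an isomorphism from it to $sA$. This is the same as a monomorphism $sA\to sB$. Dually, the e-morphisms are the reversed epimorphisms of $\mathcal D$. Composition in [CZ] rewrites zigzags using squares that commute in $\mathcal P$, so it agrees with composition in $\mathcal D$.

The distinguished squares of $\mathcal C\backslash\mathcal A$ are generated by those of $\mathcal C$ and by commutative squares with two opposite sides invertible. All of these are cartesian in $\mathcal D$. Conversely, a cartesian square (6) in $\mathcal D$ is determined up to isomorphism by an interval of subobjects of its upper right corner. This interval lifts to $\mathcal P$, so the square is distinguished.

This is the required identification. The CGW axioms now hold with $k$ and $c$ the kernel and cokernel in $\mathcal D$, exactly as for an abelian category, and axiom (A) is inherited from $\mathcal C$. Finally, $Q(\mathcal C\backslash\mathcal A)=Q\mathcal D$, so Theorem 1′ gives the fibre sequence. ∎
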